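\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\title[Free energy molecular dynamics without an ergodic hypothesis]{Finite temperature ab initio molecular dynamics derived from quantum mechanics without an ergodic hypothesis}
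\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82C10, 81Q20}

\begin{document}

\begin{abstract}
For heavy nuclei, canonical quantum correlations are described by a weighted average of classical dynamics, one for each electron eigenvalue. In an extended system the number of relevant eigenvalues is exponentially large. Simulations use instead a single potential, the electron free energy, on the grounds that the electrons thermalize. This work proves that the free energy dynamics is correct for large systems whether or not the electrons thermalize. In the limit of large nuclear mass, time correlations per particle of a system with $N$ nuclear coordinates differ from those of the free energy dynamics by $O(N^{-1}\log N)$, and this rate is optimal. The electrons may interact. The main assumptions are a bounded static susceptibility and the non-crossing rule within polynomially many symmetry sectors; conical intersections are allowed. For independent electrons we obtain the rate $N^{-1/6}$ at every positive temperature, which covers the Holstein model on any connected graph. The proof combines an entropy bound for ordered eigenvalues with a velocity averaging lemma whose constants do not depend on the dimension.
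\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A system with $N$ nuclear coordinates and $d$ electron states is modelled by the Hamiltonian
\begin{equation}\label{ham}
\hat H=-\frac1{2M}\Delta+V(x)\qquad\text{on }L^2(\R^N,\C^d).
\end{equation}
Here $M$ is the nuclear mass in units of the electron mass, and the Hermitian matrix $V(x)$ is the electron Hamiltonian for nuclei fixed at $x$. A principal use of molecular dynamics is to compute time correlations in the canonical ensemble $e^{-\beta\hat H}$, since they determine diffusion constants, vibrational spectra and scattering functions.

Kammonen, Plech\'a\v{c}, Sandberg and Szepessy \cite{KPSS} identified the classical dynamics to use when the temperature is too high for the electrons to remain in their ground state; see also \cite{ST}. If the eigenvalues $\lambda_1(x),\dots,\lambda_d(x)$ of $V(x)$ are distinct, one draws an index $j$ with its thermal probability and solves $\ddot x=-\nabla\lambda_j(x)$. The error is $O(M^{-1})$, with a constant that depends on $N$ and on the eigenvalue gaps. For a piece of matter this prescription cannot be carried out, because at a fixed positive temperature the number of populated eigenvalues grows exponentially with $N$.

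Simulations of metals and hot matter \cite{WMA,AKPF} solve a single equation,
\begin{equation}\label{mermin}
\ddot x=-\nabla F(x),\qquad F(x):=-\beta^{-1}\log\Tr e^{-\beta V(x)},
\end{equation}
where the electron free energy $F$ is computed from Mermin's functional \cite{Mermin}. This gives the correct static averages for classical nuclei, cf.\ \cite{Alonso}. The usual argument that it also gives the correct \emph{dynamics} is that the electrons relax to their Gibbs state before the nuclei have moved. That is an ergodic hypothesis for a closed quantum system, and it is not expected to hold when the electrons are localized.

Earlier justifications of thermal forces use a hypothesis of this kind or a low temperature. The classical theory of adiabatic reaction forces assumes that the fast motion is ergodic \cite{BR}. The isothermal adiabatic theorem assumes return to equilibrium \cite{AF,JPT}, and the study of slowly driven Gibbs states in \cite{IBC} appeals to eigenstate thermalization. Greenblatt, Lange, Marcelli and Porta \cite{GLMP} treat driven lattice fermions at low temperature. In the quantum results just mentioned the slow variables follow a prescribed path.

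For the coupled system \eqref{ham}, the closest result is due to Huang, Plech\'a\v{c}, Sandberg and Szepessy \cite{HPSS}. They approximate quantum correlations by dynamics on one surface, the thermal mean of the eigenvalues, with the error $O(M^{-1}+t\epsilon_1^2+t^2\epsilon_2^2)$. The numbers $\epsilon_1^2$ and $\epsilon_2^2$ are thermal variances of the electron energy and of the force. They are small when few electrons are excited, and they do not tend to zero for a large system at a fixed temperature.

\subsection{Overview of results}
We address the following question: does the free energy dynamics \eqref{mermin} follow from the Schr\"odinger equation when a positive fraction of the electrons is excited and nothing is assumed about their relaxation?

We prove that it does, in the limit of heavy nuclei followed by the limit of many particles. Let $\cC_M(t)$ be a canonical quantum correlation per particle and let $\cC_F(t)$ be the same correlation computed from \eqref{mermin}. Suppose that the static susceptibility is bounded, and that $V$ splits into $r$ symmetry sectors in each of which eigenvalues cross only in codimension two or more. Theorem~\ref{thm:int} then gives
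\begin{equation}\label{intro}
\lim_{M\to\infty}|\cC_M(t)-\cC_F(t)|\le Ce^{Ct}\,\frac{\log(rN)}{N},
\end{equation}
where $C$ does not depend on $N$, on $d$ or on any eigenvalue gap. Conservation of particle number and spin gives an $r$ that is polynomial in $N$. The exponentially many surfaces of \cite{KPSS} can therefore be replaced by one, and the error decreases as the system grows. The rate is optimal in both $N$ and $r$.

Independent electrons have exponentially many conserved quantities and are not covered by \eqref{intro}. For them Theorem~\ref{thm:ind} gives the error $Ce^{Ct}N^{-1/6}$ at every positive temperature. Theorem~\ref{thm:path} shows in both cases that the individual paths, and not only the correlations, are those of \eqref{mermin}.

The forces $\nabla\lambda_j$ need not be close to $\nabla F$. The difference can be of order one for each nucleus, see Remark~\ref{rem:eth}. What takes the place of ergodicity is the \emph{order} of the eigenvalues, which adiabatic motion preserves. The argument has three parts.
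\begin{enumerate}
\item A decreasing sequence of $d$ probabilities is determined, up to an error $\delta$, by its sums over $O(\delta^{-1}\log d)$ fixed blocks. Since $\log d=O(N)$, we can take $\delta$ to be a negative power of $N$ and the block index still has entropy $O(\log N)$.
\item The bound on the susceptibility converts this entropy into a bound on the force averaged over a block.
\item The remaining part of the potential has a tiny amplitude but a gradient of full size. Because the nuclei move, this gradient transfers almost no momentum. We prove this by velocity averaging, with constants that are independent of the dimension.
\end{enumerate}
The blocks in (1) are those of Birg\'e \cite{Birge}. The related insensitivity of ordered spectra underlies the embezzling states of van Dam and Hayden \cite{vDH}. Part (2) is an instance of the duality between Gaussian concentration and entropy inequalities \cite{BG}. Part (3) adapts the averaging lemmas of Golse, Lions, Perthame and Sentis \cite{GLPS} and of DiPerna and Lions \cite{DL}. To our knowledge their combination, and the resulting derivation of \eqref{mermin}, are new.

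The order of the limits matters. As in \cite{KPSS}, the mass tends to infinity for a fixed system. We give no bound on the mass at which \eqref{intro} sets in, and we expect it to be exponentially large in $N$ in general. Proposition~\ref{prop:sharp} shows that under our assumptions no such bound depending only on $N$ exists. The thermodynamic limit at fixed $M$ thus needs further hypotheses and is not treated here. We also keep the framework of finitely many electron states and smooth $V$.

Section~\ref{sec:setting} formulates the problem. Section~\ref{sec:results} states the results and the lemmas behind them, and Section~\ref{sec:proofs} contains the proofs. Appendix~\ref{app:examples} verifies the assumptions for concrete models and Appendix~\ref{app:sharp} proves optimality.

\section{The Schr\"odinger equation and two molecular dynamics}\label{sec:setting}

\subsection{Problem formulation and Weyl quantization}
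Let $N\ge2$ and let $V:\R^N\to\C^{d\times d}$ be smooth and Hermitian, with bounded derivatives of each order $\ge2$. A chemical potential, if there is one, is included in $V$. We write $z=(x,p)$ and $\eps=M^{-1/2}$, and we denote by $\hat a$ the Weyl quantization of a symbol $a(z)$ with parameter $\eps$. Thus \eqref{ham} has the symbol $H(z)=\frac12|p|^2+V(x)$. Weyl quantization maps $L^2(\R^{2N},\C^{d\times d})$ onto the Hilbert--Schmidt operators, and
\begin{equation}\label{isometry}
(2\pi\eps)^N\Tr(\hat a^*\hat b)=\int_{\R^{2N}}\Tr(a^*b)\dd z=:\langle a,b\rangle.
\end{equation}

Two maps $A$ and $B$ from $\R^{2N}$ to the same Euclidean space are called \emph{admissible observables} if they are smooth, have bounded derivatives of each order $\ge1$, and have Lipschitz constant at most one in the Euclidean norms. Their quantum correlation per particle is
\[
\cC_M(t):=\frac{\Tr(\hat A_t\cdot\hat B\,e^{-\beta\hat H})}{N\Tr e^{-\beta\hat H}},
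\qquad \hat A_t:=e^{\iu t\hat H/\eps}\hat Ae^{-\iu t\hat H/\eps}.
\]
Each component of $\hat A$ and $\hat B$ acts as the identity on $\C^d$. The numerator is understood as the Hilbert--Schmidt product of $\hat A_te^{-\beta\hat H/2}$ and $\hat Be^{-\beta\hat H/2}$.

The choice $A=B=p$ gives the velocity autocorrelation, and $A=B=x$ gives the position correlation that determines the mean square displacement. The choice $A=B=(\cos x_i,\sin x_i)_{i\le N}$ gives a self scattering function.

\subsection{Eigenvalue surfaces}\label{sec:surfaces}
A Hermitian matrix function on $\R^N$ \emph{obeys the non-crossing rule} if there is a closed set $\Sigma$, of zero $(N-1)$-dimensional Hausdorff measure, such that the multiplicities of its ordered eigenvalues are constant on $\Omega:=\R^N\setminus\Sigma$. Conical intersections and permanent degeneracies are permitted. By the theorem of von Neumann and Wigner \cite{vNW} this is the generic situation. We consider two types of potential.

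\medskip\noindent
\emph{Type I: interacting electrons.} With respect to a fixed orthogonal decomposition of $\C^d$ we have $V=V_1\oplus\dots\oplus V_r$, and each $V_s$ obeys the non-crossing rule. The \emph{surfaces} $\lambda_j$ are the eigenvalues of the blocks, listed with multiplicity and in increasing order within each block.

\medskip\noindent
\emph{Type II: independent electrons.} The space $\C^d$ is the fermionic Fock space over $\C^L$, so that $d=2^L$, and
\[
V(x)=U(x)+\dG(h(x)),\qquad \dG(h):=\sum_{k,l=1}^Lh_{kl}\,c_k^*c_l .
\]
Here $U$ is scalar and the smooth $L\times L$ Hermitian matrix $h$ obeys the non-crossing rule. If $e_1\le\dots\le e_L$ are the eigenvalues of $h$, the surfaces are $\lambda_j=U+\sum_kj_ke_k$ for $j\in\{0,1\}^L$.

\medskip
In both cases there are $d$ surfaces. They list the eigenvalues of $V$, they are locally Lipschitz on $\R^N$, and they are smooth on $\Omega$, where for type I we remove the union of the $r$ exceptional sets.

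On $\Omega$ we also have a family of smooth, mutually orthogonal projections $P$ of constant rank whose sum is the identity. For type I they are the spectral projections of the blocks. For type II they are the joint spectral projections of the operators $\dG(\pi)$, where $\pi$ runs through the spectral projections of $h$. Each $P$ satisfies $VP=\lambda P$ for a surface $\lambda$, and it accounts for $\operatorname{rank}P$ of the indices $j$. Differentiation gives
\begin{equation}\label{HF}
(\nabla V)P=(\nabla\lambda)P+(\lambda-V)\nabla P,\qquad P(\nabla V)P=(\nabla\lambda)P .
\end{equation}
At each $x\in\Omega$ there is consequently an orthonormal basis $(\Psi_j)$ with $V\Psi_j=\lambda_j\Psi_j$ and $\nabla\lambda_j=\Psi_j^*(\nabla V)\Psi_j$.

\subsection{Weighted dynamics and free energy dynamics}
Put $H_j(z)=\frac12|p|^2+\lambda_j(x)$ and let $\Phi^j_t$ be the flow of
\begin{equation}\label{flow}
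\dot x=p,\qquad \dot p=-\nabla\lambda_j(x).
\end{equation}
It is defined almost everywhere by Lemma~\ref{lem:limit} below. Draw $(j,z_0)$ with probability density proportional to $e^{-\beta H_j(z_0)}$ and set $z_t=(x_t,p_t):=\Phi^j_t(z_0)$. The process $(j,z_t)$ is stationary, and $\E$ denotes its expectation. The weighted molecular dynamics of \cite{KPSS} is
\[
\cC_{\rm ad}(t):=N^{-1}\E\big[A(z_t)\cdot B(z_0)\big].
\]

The density of $z_t$ is proportional to $e^{-\beta(|p|^2/2+F(x))}$. Given $z_t=(x,p)$, the index $j$ has the probability
\[
w_j(x):=e^{-\beta(\lambda_j(x)-F(x))}.
\]
Let $\Phi_t$, without an index, be the flow of $\dot x=p$, $\dot p=-\nabla F(x)$. The canonical correlation of the free energy dynamics \eqref{mermin} is then
\[
\cC_F(t):=N^{-1}\E\big[A(\Phi_tz_0)\cdot B(z_0)\big],
\]
which involves $F$ only. The two dynamics differ by the force
\begin{equation}\label{fdef}
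f_j:=\nabla\lambda_j-\nabla F,\qquad\text{and}\qquad \sum_jw_jf_j=0 .
\end{equation}

\section{Time correlations of large systems}\label{sec:results}

\subsection{Assumptions and theorems}
The quantitative assumptions involve a single constant $K\ge1$.

\begin{assumption}\label{ass}
There is a positive definite quadratic form $Q$ such that, for all $x,v\in\R^N$,
\begin{gather}
Q(x)\le V(x)\le K\big(N+Q(x)\big),\qquad \log d\le KN,\label{A1}\\
\|(v\cdot\nabla)^2V(x)\|\le K|v|^2,\label{A2}\\
(v\cdot\nabla)^2F(x)\ge-K|v|^2.\label{A3}
\end{gather}
\end{assumption}

Condition \eqref{A1} says that the system is confined and that energy and entropy are extensive. It may be verified after adding a constant to $V$, which changes none of the correlations. Condition \eqref{A2} holds for sums of local terms with bounded second derivatives.

Condition \eqref{A3} bounds the static susceptibility. Indeed, with $\rho=e^{-\beta(V-F)}$ and $X=v\cdot\nabla(V-F)$, Duhamel's formula gives
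\begin{equation}\label{hess}
(v\cdot\nabla)^2F=\Tr\big(\rho\,(v\cdot\nabla)^2V\big)-\beta\int_0^1\Tr(\rho^sX\rho^{1-s}X)\dd s .
\end{equation}
The integrand lies between $0$ and $\Tr(\rho X^2)$, as one sees in an eigenbasis of $\rho$ from $w_j^sw_k^{1-s}\le sw_j+(1-s)w_k$. In particular Assumption~\ref{ass} implies $\|\nabla^2F\|\le K$.

None of these conditions concerns the time evolution of the electrons. In what follows $C$ denotes constants that depend only on $K$ and $\beta$.

\begin{theorem}\label{thm:int}
Let $V$ be of type I with $r$ blocks and let Assumption~\ref{ass} hold. Then, for all admissible observables and all $t\ge0$,
\[
\lim_{M\to\infty}|\cC_M(t)-\cC_F(t)|\le Ce^{Ct}\,\frac{\log(rN)}N .
\]
\end{theorem}

\begin{theorem}\label{thm:ind}
Let $V$ be of type II, let \eqref{A1} and \eqref{A2} hold, and assume that
\begin{equation}\label{A4}
\Tr\big((v\cdot\nabla h(x))^2\big)\le K|v|^2\qquad\text{for all }x,v\in\R^N .
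\end{equation}
Then, for every $\beta>0$, all admissible observables and all $t\ge0$,
\[
\lim_{M\to\infty}|\cC_M(t)-\cC_F(t)|\le Ce^{Ct}N^{-1/6}.
\]
\end{theorem}

Condition \eqref{A3} is automatic in Theorem~\ref{thm:ind}. With $a=v\cdot\nabla h$ and $\gamma=(1+e^{\beta h})^{-1}$, Wick's rule gives $\Tr(\rho X^2)=\Tr(\gamma a(1-\gamma)a)\le\Tr a^2$. Hence \eqref{hess} yields \eqref{A3} with $K$ replaced by $(1+\beta)K$.

To treat both theorems together we put
\[
\cE:=\log(rN)\quad\text{for type I},\qquad \cE:=N^{5/6}\quad\text{for type II}.
\]
Since $r\le d$, we always have $\log2\le\cE\le CN$.

\begin{theorem}\label{thm:path}
Under the assumptions of Theorem~\ref{thm:int} or Theorem~\ref{thm:ind}, the paths of the weighted dynamics satisfy, for $t\ge0$,
\[
\frac1N\,\E\Big|p_t-p_0+\int_0^t\nabla F(x_s)\dd s\Big|^2\le C(1+t)^2\,\frac{\cE}N
\]
and
\[
\frac1N\,\E|z_t-\Phi_tz_0|^2\le Ce^{Ct}\,\frac{\cE}N .
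\]
\end{theorem}

For the following two models all hypotheses are verified in Appendix~\ref{app:examples}.

\begin{corollary}\label{cor}
\emph{(a) The Holstein model.} Take any connected graph with $N$ vertices and a real symmetric matrix $h^0$, with $\|h^0\|\le1$, whose nonzero entries correspond exactly to the edges. Let
\[
V(x)=\tfrac12|x|^2+\sum_{i,k}h^0_{ik}c_i^*c_k+\sum_i(gx_i-\mu)c_i^*c_i .
\]
For all $g\ne0$, $\mu\in\R$ and $\beta>0$ the conclusion of Theorem~\ref{thm:ind} holds, with $C$ depending only on $g$, $\mu$ and $\beta$.

\emph{(b) Interacting two-level molecules.} Let each of the $N$ sites of a box in $\mathbb Z^D$ carry one nuclear coordinate and the electron space $\C^2$. Let
\[
V(x)=\tfrac12|x|^2+\sum_i\varphi(x_i)_i+\sum_{\langle i,k\rangle}W_{ik}.
\]
Here $\varphi$ is a Hermitian $2\times2$ matrix function, bounded with all its derivatives, and $\varphi(x_i)_i$ acts on site $i$. The Hermitian operators $W_{ik}$ act on nearest neighbour pairs and $\|W_{ik}\|\le1$. There is $\beta_*=\beta_*(D,\varphi)>0$ such that, for $\beta<\beta_*$ and Lebesgue almost every $(W_{ik})$, the conclusion of Theorem~\ref{thm:int} holds with $r=1$ and with $C$ depending only on $D$, $\varphi$ and $\beta$.
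\end{corollary}

The last result shows that the rate, the role of the non-crossing rule and the order of the limits in Theorem~\ref{thm:int} are all necessary.

\begin{proposition}\label{prop:sharp}
Let $\beta=1$ and $A=B=p$. There are positive constants $K$, $c$, $t_*$ and $M_*$ such that, for every $N\ge4$, there are potentials of type I that satisfy Assumption~\ref{ass} and have the following properties.
\begin{enumerate}
\item[(i)] One potential has $r=1$ and $\lim_{M\to\infty}|\cC_M(t_*)-\cC_F(t_*)|\ge cN^{-1}\log N$.
\item[(ii)] For each $k\le N$, one has $r=2^k$ and $\lim_{M\to\infty}|\cC_M(t_*)-\cC_F(t_*)|\ge ck/N$.
\item[(iii)] For each $M\ge M_*$, one has $r=1$ and $|\cC_M(t_*)-\cC_F(t_*)|\ge c$.
\end{enumerate}
\end{proposition}

\subsection{Structure of the proofs}
The substitution $(V,M,p,t)\mapsto(\beta V,M/\beta,\beta^{1/2}p,\beta^{-1/2}t)$ reduces the theorems to the case $\beta=1$. It changes $K$ and the Lipschitz constants of the observables by factors that depend only on $\beta$. We assume $\beta=1$ from here to the end of Section~\ref{sec:proofs}.

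We split the error as
\[
\cC_M-\cC_F=(\cC_M-\cC_{\rm ad})+(\cC_{\rm ad}-\cC_F).
\]
The first difference is handled by a qualitative version of the result of \cite{KPSS}. Its proof uses standard methods and is included for completeness; compare \cite{GMMP} for the limit away from crossings and \cite{AFFGP} for almost everywhere flows in a scalar potential.

\begin{lemma}\label{lem:limit}
Let $V$ be of type I or II and let \eqref{A1} hold. For almost every initial point, \eqref{flow} has a solution in $\Omega\times\R^N$ for all times. The flow $\Phi^j_t$ preserves $H_j$ and Lebesgue measure, and $\lim_{M\to\infty}\cC_M(t)=\cC_{\rm ad}(t)$.
\end{lemma}

The new work concerns the second difference. The quantity to estimate is the momentum transferred by the force \eqref{fdef},
\[
J_t:=\int_0^tf_j(x_s)\dd s=-\Big(p_t-p_0+\int_0^t\nabla F(x_s)\dd s\Big).
\]
Since $f_j\sqrt{w_j}=-2\nabla\sqrt{w_j}$, this force is governed by the gradient of the unit vector $(\sqrt{w_j})_j$. That gradient can have size $\sqrt N$. The next lemma shows that the vector is nevertheless very close to one with a much smaller gradient.

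\begin{lemma}\label{lem:flat}
Under the assumptions of Theorem~\ref{thm:int} or Theorem~\ref{thm:ind} there are locally Lipschitz functions $\psi_j:\R^N\to\R$ such that, on $\Omega$,
\[
\sum_j|\psi_j-\sqrt{w_j}|^2\le\eta^2,\qquad\sum_j|\nabla\psi_j|^2\le C\cE .
\]
Here $\eta=N^{-2}$ for type I and $\eta=N^{-1/3}$ for type II.
\end{lemma}

The gradient of the small difference $\sqrt{w_j}-\psi_j$ is removed by time integration. Let
\[
m(p):=(2\pi)^{-N/4}e^{-|p|^2/4},
\]
so that $m^2$ is the Maxwell density.

\begin{lemma}\label{lem:avg}
Let $\cO_j=\{H_j\le E\}$ and assume that $|\nabla\lambda_j|\le\Lambda$ on $\Omega\cap\{\lambda_j\le E\}$. For all $\phi\in H^1(\R^N)$, $t\in\R$ and $0<\theta\le1$,
\[
\Big\|\int_0^t(m\nabla\phi)\circ\Phi^j_s\dd s\Big\|_{L^2(\cO_j)}
\le|t|\,\theta^{1/2}\|\nabla\phi\|_{L^2}+2\big(\theta^{-1/2}+|t|\Lambda\theta^{-3/2}\big)\|\phi\|_{L^2}.
\]
\end{lemma}

This estimate does not contain the dimension, and it does not contain second derivatives of $\lambda_j$, which are large near avoided crossings. The two lemmas combine to give the central bound. We write $\|\cdot\|_{\E}=(\E|\cdot|^2)^{1/2}$.

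\begin{lemma}\label{lem:imp}
Under the assumptions of Theorem~\ref{thm:int} or Theorem~\ref{thm:ind}, for all $t\in\R$,
\[
\|J_t\|_{\E}\le C\sqrt{\cE}\,(|t|+\tau),\qquad\text{where }\tau:=\cE/N .
\]
\end{lemma}

Theorem~\ref{thm:path} follows by Gronwall's inequality. The paths differ by $\sqrt{\cE/N}$ per particle, while the correlations differ only by the square of this number. The gain comes from the cancellation in \eqref{fdef}.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary estimates}
We use repeatedly that a function $u\ge0$ on $\R^N$ with $\nabla^2u\le c$ satisfies
\begin{equation}\label{grad}
|\nabla u|^2\le2cu .
\end{equation}
This follows from $0\le u(x-\nabla u(x)/c)\le u(x)-|\nabla u(x)|^2/(2c)$.

Fix $x\in\Omega$ and apply \eqref{grad} to $y\mapsto\Psi_j^*V(y)\Psi_j$, where $\Psi_j$ is the eigenvector at $x$. This gives $|\nabla\lambda_j|^2\le2K\lambda_j$. Applied to $F+\log d\ge0$, it gives $|\nabla F|^2\le2K(F+\log d)$. Since $F\le\lambda_j$, we obtain
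\begin{equation}\label{force}
|\nabla\lambda_j|^2\le2K\lambda_j,\qquad|f_j|^2+|\nabla F|^2\le C(H_j+N).
\end{equation}

By \eqref{A1},
\begin{equation}\label{expmom}
\E\,e^{H_j/2}=\frac{\sum_j\int e^{-H_j/2}\dd z}{\sum_j\int e^{-H_j}\dd z}
\le\frac{2^{N/2}\int e^{-Q/2}\dd x}{e^{-KN}\int e^{-KQ}\dd x}=\big(2\sqrt K\,e^K\big)^N .
\end{equation}
Jensen's inequality gives $\E H_j\le CN$, and therefore
\begin{equation}\label{crude}
\|f_j\|_{\E}+\|\nabla F\|_{\E}\le C\sqrt N .
\end{equation}
We have $(H_j+N)1_{\{H_j>E\}}\le CNe^{-E/4}e^{H_j/2}$. By \eqref{force} and \eqref{expmom} there is consequently a constant $C_1$, depending only on $K$, such that
\begin{equation}\label{tail}
\E\big[|f_j|^2\,1_{\{H_j>E\}}\big]\le1\qquad\text{for }E:=C_1N .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:flat} for interacting electrons}
\begin{proof}
There are three steps: the choice of groups of eigenvalues, the approximation error, and the gradient.

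\emph{Step 1. Groups of eigenvalues.}
Let $\delta=N^{-4}/2$. Define integers $j_1=1$ and $j_{k+1}=\lceil(1+\delta)j_k\rceil$. In each block $V_s$, number the eigenvalues in increasing order and group their indices into the intervals $I_k=\{j_k,\dots,j_{k+1}-1\}$, truncating the last one. The groups do not depend on $x$.

Since $j_k\ge(1+\delta)^{k-1}$, the total number $n$ of groups in all blocks satisfies
\begin{equation}\label{count}
n\le r(1+2\delta^{-1}\log d)\le r(1+4KN^5).
\end{equation}
For a group $I$ put $w_I=\sum_{j\in I}w_j$, and define
\[
\psi_j:=\sqrt{w_I/|I|}\qquad\text{for }j\in I .
\]
The $w_j$ are positive and locally Lipschitz, hence so are the $\psi_j$.

\emph{Step 2. The approximation error.}
Within one block we have $w_1\ge w_2\ge\cdots$. A group with one element gives no error. If $|I_k|\ge2$, then $|I_k|\le2(|I_k|-1)\le2\delta j_k$, and so
\[
\sum_{j\in I_k}|w_j-\psi_j^2|\le|I_k|\,(w_{j_k}-w_{\max I_k})
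\le2\delta\sum_{j=j_k}^{\max I_k-1}j\,(w_j-w_{j+1}).
\]
Summation by parts bounds the sum of the right hand sides over $k$ by $2\delta$ times the total weight of the block. We add over the blocks and use $(\sqrt a-\sqrt b)^2\le|a-b|$. The result is $\sum_j|\psi_j-\sqrt{w_j}|^2\le2\delta=N^{-4}$.

\emph{Step 3. The gradient.}
Fix $x\in\Omega$ and a group $I$. With all quantities evaluated at $x$, form the density matrix
\[
\varrho:=\sum_{j\in I}\frac{w_j}{w_I}\,\Psi_j\Psi_j^* .
\]
Keeping $\varrho$ fixed, define for $y\in\R^N$
\[
u(y):=\Tr\big(\varrho V(y)\big)+\Tr(\varrho\log\varrho)-F(y).
\]
The Gibbs variational principle gives $u\ge0$, and \eqref{A2} and \eqref{A3} give $\nabla^2u\le2K$. At $y=x$ we use $\log w_j=F-\lambda_j$ and \eqref{HF} to find
\[
u(x)=\log\frac1{w_I},\qquad
\nabla u(x)=\sum_{j\in I}\frac{w_j}{w_I}f_j=-\frac{\nabla w_I}{w_I}.
\]
By \eqref{grad},
\[
\sum_{j\in I}|\nabla\psi_j|^2=\frac{|\nabla w_I|^2}{4w_I}\le Kw_I\log\frac1{w_I}.
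\]
The numbers $w_I$ form a probability distribution on $n$ points, so its entropy is at most $\log n$. With \eqref{count} we conclude that $\sum_j|\nabla\psi_j|^2\le K\log n\le C\log(rN)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:flat} for independent electrons}
\begin{proof}
Here we use the order of the one-electron eigenvalues, and we replace them by quantiles of a smoothed counting function.

\emph{Step 1. Smoothed eigenvalues.}
Let $\delta=K^{-1/2}N^{-5/6}\le1$ and
\[
\mathcal N(y,x):=\sum_{l=1}^L\min\Big\{1,\max\Big\{0,\frac{y-e_l(x)}\delta\Big\}\Big\}.
\]
This function is continuous and nondecreasing in $y$, and it is strictly increasing wherever its value is not an integer. For each noninteger $u\in(0,L)$ there is therefore a unique $Y(u,x)$ with $\mathcal N(Y(u,x),x)=u$. Since $\mathcal N(e_k,x)\le k-1$ and $\mathcal N(e_k+\delta,x)\ge k$, we have
\begin{equation}\label{window}
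e_k<Y(u,x)<e_k+\delta\qquad\text{for }k-1<u<k .
\end{equation}

The number $Y$ is nondecreasing in each $e_l$, and it increases by $c$ when all $e_l$ increase by $c$. Hence $|Y(u,x)-Y(u,x')|\le\max_l|e_l(x)-e_l(x')|$. The functions
\[
\bar e_k(x):=\int_{k-1}^kY(u,x)\dd u
\]
are thus locally Lipschitz, and $|\bar e_k-e_k|\le\delta$.

\emph{Step 2. Their gradients.}
Fix $x\in\Omega$. For all but finitely many $u$, the value $Y(u,x)$ differs from every $e_l$ and every $e_l+\delta$. The set $I=\{l:Y-\delta<e_l<Y\}$ is then nonempty and locally constant, and implicit differentiation gives
\[
\partial_uY=\frac\delta{|I|},\qquad\nabla_xY=\frac1{|I|}\sum_{l\in I}\nabla e_l .
\]
Let $\pi_I$ be the spectral projection of $h(x)$ for these eigenvalues. By Cauchy's inequality and \eqref{A4},
\[
\sum_{l\in I}v\cdot\nabla e_l=\Tr(\pi_I\,v\cdot\nabla h)\le\sqrt{K|I|}\,|v| .
\]
It follows that $|\nabla_xY|^2\le K/|I|=K\delta^{-1}\partial_uY$.

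Dominated convergence gives $\nabla\bar e_k=\int_{k-1}^k\nabla_xY\dd u$. We use \eqref{window} and the monotonicity of $Y$ in $u$ to obtain
\begin{equation}\label{quant}
\sum_ke^{-|\bar e_k|}|\nabla\bar e_k|^2
\le\frac{Ke^\delta}\delta\int_0^Le^{-|Y|}\,\partial_uY\dd u\le\frac{2eK}\delta .
\end{equation}

\emph{Step 3. The weights.}
Let $s(y)=(1+e^{-y})^{-1/2}(1,e^{-y/2})\in\R^2$. This is a unit vector, so $s\cdot s'=0$, and
\[
|s'(y)|^2=\frac1{16\cosh^2(y/2)}\le\min\Big\{\frac1{16},\frac{e^{-|y|}}4\Big\}.
\]
The vector $(\sqrt{w_j})_j$ equals $s(e_1)\otimes\dots\otimes s(e_L)$. We define $\psi:=s(\bar e_1)\otimes\dots\otimes s(\bar e_L)$.

Along any curve $y(t)$ in $\R^L$, the derivative of $\bigotimes_ks(y_k)$ is a sum of $L$ orthogonal terms. Its squared length is therefore $\sum_k|s'(y_k)|^2\dot y_k^2$. The straight line from $(e_k)$ to $(\bar e_k)$ and the bound $L=\log_2d\le2KN$ give
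\[
\sum_j|\psi_j-\sqrt{w_j}|^2\le L\delta^2/16\le N^{-2/3}.
\]
The same formula and \eqref{quant} give $\sum_j|\nabla\psi_j|^2\le eK/(2\delta)\le CN^{5/6}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:avg}}
\begin{proof}
We write $m\nabla\phi$ as a derivative along the flow plus two small terms. The index $j$ is omitted, and norms without a subscript are $L^2$ norms over the whole space.

\emph{Step 1. The corrector.}
Let $g(y)=y/(y^2+\theta^2)$, let $\mathcal F$ be the unitary Fourier transform in $x$, and put $\omega=\xi/|\xi|$. Define vector valued functions $\tilde G$ and $G=m\tilde G$ by
\[
\mathcal F\tilde G(\xi,p)=\omega\,g(p\cdot\omega)\,\mathcal F\phi(\xi).
\]
Then $G\in H^1(\R^{2N})$. With $y=p\cdot\omega$ we have
\begin{align*}
\mathcal F\big(m\nabla\phi-p\cdot\nabla_xG\big)&=\iu\xi\,\frac{\theta^2}{y^2+\theta^2}\,m\,\mathcal F\phi,\\
\mathcal F\big(\partial_{p_k}\tilde G_i\big)&=\omega_i\omega_k\,g'(y)\,\mathcal F\phi .
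\end{align*}
Under $m^2\dd p$ the variable $y$ is a standard normal variable in one dimension, whatever the value of $N$. Its density is at most $(2\pi)^{-1/2}$. Moreover $|g'(y)|\le(y^2+\theta^2)^{-1}$ and
\[
\int_\R\frac{\dd y}{(y^2+\theta^2)^2}=\frac\pi{2\theta^3},\qquad\int_\R g^2\dd y=\frac\pi{2\theta}.
\]
Plancherel's theorem gives
\begin{equation}\label{three}
\begin{gathered}
\|m\nabla\phi-p\cdot\nabla_xG\|^2\le\theta\|\nabla\phi\|^2,\qquad
\|G\|^2\le\theta^{-1}\|\phi\|^2,\\
\sum_{i,k}\|m\,\partial_{p_k}\tilde G_i\|^2\le\theta^{-3}\|\phi\|^2 .
\end{gathered}
\end{equation}

\emph{Step 2. The force term.}
For a fixed vector $v$ and a function $u(p)$ that is bounded together with its gradient, integration by parts shows that
\begin{align*}
\int|v\cdot\nabla_p(mu)|^2\dd p
&=\int\Big(|v\cdot\nabla_pu|^2+\Big(\frac{|v|^2}2-\frac{(v\cdot p)^2}4\Big)|u|^2\Big)m^2\dd p\\
&\le|v|^2\int\Big(|\nabla_pu|^2+\frac12|u|^2\Big)m^2\dd p .
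\end{align*}
The identity extends by density to all $u$ for which the last integral is finite. We apply it with $v=\nabla\lambda(x)$ and $u=\tilde G_i(x,\cdot)$, sum over $i$, and integrate over $\{x:\lambda(x)\le E\}$. By \eqref{three} and $\theta\le1$,
\begin{equation}\label{forceterm}
\|\nabla\lambda\cdot\nabla_pG\|_{L^2(\cO)}\le2\Lambda\theta^{-3/2}\|\phi\| .
\end{equation}

\emph{Step 3. Integration along the flow.}
The set $\cO$ is bounded and invariant, and the flow preserves Lebesgue measure. The identity
\[
G\circ\Phi_t-G=\int_0^t\big(p\cdot\nabla_xG-\nabla\lambda\cdot\nabla_pG\big)\circ\Phi_s\dd s,
\]
in which $\Phi_s$ stands for $\Phi_s^j$, holds in $L^2(\cO)$ for smooth $G$. By density it holds for $G\in H^1(\R^{2N})$. The norm to be estimated is therefore at most
\[
2\|G\|+|t|\,\|m\nabla\phi-p\cdot\nabla_xG\|+|t|\,\|\nabla\lambda\cdot\nabla_pG\|_{L^2(\cO)} .
\]
The lemma follows from \eqref{three} and \eqref{forceterm}.
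\end{proof}

\subsection{Proof of Lemma~\ref{lem:imp}}
\begin{proof}
Take $E=C_1N$ as in \eqref{tail}. By \eqref{force}, Lemma~\ref{lem:avg} applies to every $j$ with $\Lambda=\sqrt{2KE}\le C\sqrt N$. Energy is conserved, so stationarity and \eqref{tail} give
\begin{equation}\label{high}
\|J_t\,1_{\{H_j>E\}}\|_{\E}\le|t| .
\end{equation}

\emph{Step 1. Error representation.}
Let $\nu=c\,e^{-F/2}$ be normalized in $L^2(\R^N)$. The density of $(j,z)$ is $w_j\nu^2m^2$, and it is constant along $\Phi^j_t$. Its square root can therefore be moved inside the time integral. Since $f_j\sqrt{w_j}=-2\nabla\sqrt{w_j}$, we get
\begin{equation}\label{rep}
\|J_t\,1_{\{H_j\le E\}}\|_{\E}^2
=4\sum_j\Big\|\int_0^t\big(m\,\nu\nabla\sqrt{w_j}\big)\circ\Phi^j_s\dd s\Big\|^2_{L^2(\cO_j)} .
\end{equation}
With $\psi_j$ from Lemma~\ref{lem:flat}, we decompose
\[
\nu\nabla\sqrt{w_j}=\nabla\phi_j+R_j,\qquad
\phi_j:=\nu(\sqrt{w_j}-\psi_j),\qquad
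R_j:=\nu\nabla\psi_j+\tfrac12\phi_j\nabla F .
\]

\emph{Step 2. Estimation of the terms.}
We write $\|\phi\|^2=\sum_j\|\phi_j\|^2_{L^2(\R^N)}$, and similarly for the other families. Lemma~\ref{lem:flat} and \eqref{crude} give
\[
\|\phi\|\le\eta,\qquad\|R\|\le C\big(\sqrt{\cE}+\eta\sqrt N\big),\qquad
\|\nabla\phi\|\le\tfrac12\|f_j\|_{\E}+\|R\|\le C\sqrt N .
\]
In particular $\phi_j\in H^1(\R^N)$.

The terms $R_j$ contribute at most $2|t|\,\|R\|$ to the square root of \eqref{rep}. To the terms $\nabla\phi_j$ we apply Lemma~\ref{lem:avg} with $\theta=\eta^{1/2}$, and we sum over $j$ by Minkowski's inequality. Together with \eqref{high} this gives
\[
\|J_t\|_{\E}\le C|t|\big(\sqrt{\cE}+\eta^{1/4}\sqrt N\big)+C\eta^{3/4}.
\]
For type I we have $\eta^{1/4}\sqrt N=1$ and $\eta^{3/4}=N^{-3/2}$. For type II we have $\eta^{1/4}\sqrt N=N^{5/12}=\sqrt{\cE}$ and $\eta^{3/4}=N^{-1/4}$. In both cases $\eta^{3/4}\le C\cE^{3/2}/N$, which proves the lemma.
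\end{proof}

\subsection{Proof of Theorems~\ref{thm:int}, \ref{thm:ind} and \ref{thm:path}}
\begin{proof}
\emph{Step 1. Comparison of paths.}
The vector field $b(z)=(p,-\nabla F(x))$ has Lipschitz constant at most $K$, so $\Phi_t$ has Lipschitz constant at most $e^{K|t|}$. The path $z_t$ satisfies
\[
z_t=z_0+\int_0^tb(z_s)\dd s-(0,J_t).
\]
We apply Gronwall's inequality to each path and then Minkowski's inequality. With Lemma~\ref{lem:imp} and the cruder bound $\|J_t\|_{\E}\le C\sqrt N|t|$ from \eqref{crude}, we obtain for all $t\in\R$
\begin{equation}\label{paths}
u(t):=\|z_t-\Phi_tz_0\|_{\E}\le Ce^{K|t|}\min\big\{\sqrt{\cE}\,(|t|+\tau),\ \sqrt N\,|t|\big\}.
\end{equation}
Since $\tau\le C$, Lemma~\ref{lem:imp} and \eqref{paths} prove Theorem~\ref{thm:path}.

\emph{Step 2. Error representation for correlations.}
Let $t>0$, $n=\lceil t/\tau\rceil$ and $\sigma=t/n\le\tau$. We telescope the expression $A(\Phi_{t-k\sigma}z_{k\sigma})$ from $k=0$ to $k=n$, and we shift time in each term by stationarity. With $A^k:=A\circ\Phi_{t-(k+1)\sigma}$ this gives
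\[
N\big(\cC_{\rm ad}(t)-\cC_F(t)\big)=\sum_{k=0}^{n-1}\E\big[D_k\cdot B(z_{-k\sigma})\big],
\qquad D_k:=A^k(z_\sigma)-A^k(\Phi_\sigma z_0).
\]
Put $B^k:=B\circ\Phi_{-k\sigma}$. By \eqref{paths},
\begin{equation}\label{part1}
\big|\E\big[D_k\cdot\big(B(z_{-k\sigma})-B^k(z_0)\big)\big]\big|
\le e^{Kt}u(\sigma)\,u(-k\sigma)\le Ce^{Ct}\cE\,\tau\,(t+\tau).
\end{equation}

\emph{Step 3. Cancellation of the first order term.}
Differentiating $s\mapsto A^k(\Phi_{\sigma-s}z_s)$, we find
\[
D_k=-\int_0^\sigma\big((f_j\cdot\nabla_p)(A^k\circ\Phi_{\sigma-s})\big)(z_s)\dd s .
\]
The integrand has length at most $e^{Kt}|f_j(x_s)|$. By \eqref{fdef}, its conditional expectation given $z_s$ is zero. It is therefore orthogonal to $B^k(\Phi_{-s}z_s)$.

By stationarity, $\|B^k(z_0)-B^k(\Phi_{-s}z_s)\|_{\E}\le e^{Kt}u(-s)$. The second bound in \eqref{paths} now gives
\begin{equation}\label{part2}
\big|\E\big[D_k\cdot B^k(z_0)\big]\big|
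\le e^{2Kt}\|f_j\|_{\E}\int_0^\sigma u(-s)\dd s\le Ce^{Ct}N\tau^2=Ce^{Ct}\cE\,\tau .
\end{equation}
There are $n\le(t+\tau)/\tau$ terms. Adding \eqref{part1} and \eqref{part2} and enlarging $C$, we arrive at
\[
|\cC_{\rm ad}(t)-\cC_F(t)|\le Ce^{Ct}\cE/N .
\]
At $t=0$ the two correlations are equal. Lemma~\ref{lem:limit} completes the proof of Theorems~\ref{thm:int} and \ref{thm:ind}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:limit}}
\begin{proof}
In this proof the system is fixed and constants may depend on it. The argument is also valid for $N=1$.

\emph{Step 1. Almost no path meets a crossing.}
We use the covering argument of Aizenman \cite{Aiz}. On $\Omega\times\R^N$ the local flow of \eqref{flow} is smooth and preserves energy and Lebesgue measure. A path with energy at most $E$ has speed at most $v=\sqrt{2E}$. If its lifetime $t^*$ is finite, then $x_t$ converges to a point of $\Sigma$ as $t\to t^*$.

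Let $\mathcal B$ be the set of initial points with energy at most $E$ and lifetime in $(t_0,t_1]$, where $t_0>0$. Given $\delta>0$, cover $\Sigma$ by balls $B_i$ of radii $a_i<vt_0$ with $\sum_ia_i^{N-1}<\delta$. A path that ends in $B_i$ spends at least the time $a_i/v$ in the doubled ball $2B_i$. Invariance of Lebesgue measure gives
\[
|\mathcal B|\le\sum_i\frac v{a_i}\,t_1\,\big|2B_i\times\{|p|\le v\}\big|\le\mathrm{const}\cdot\delta .
\]
Hence $|\mathcal B|=0$. The same argument applies to negative times.

\emph{Step 2. The Gibbs operator.}
We identify Hilbert--Schmidt operators with their symbols through \eqref{isometry}, so that composition becomes the Moyal product $\#$. Let $\mathcal H_\eps\ge0$ be the self-adjoint operator of multiplication by $\hat H$ from the left, and let $A$ be one component of an admissible observable. For $b\in C_c^\infty$, the Moyal expansion \cite[Ch.~4]{Zworski} gives $\mathcal H_\eps b\to Hb$ and $A\#b\to Ab$ in $L^2$ as $\eps\to0$.

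Write $A=A(0)+\sum_iz_iA_i$ with $A_i(z)=\int_0^1\partial_iA(sz)\dd s$. The $A_i$ are bounded with all their derivatives. The Calder\'on--Vaillancourt theorem and \eqref{A1} therefore show that $\hat A(\hat H+1)^{-1}$ is bounded uniformly in $\eps\le1$. For $b\in C_c^\infty$ we have
\[
(\mathcal H_\eps+1)^{-1}(H+1)b=b+(\mathcal H_\eps+1)^{-1}(H-\mathcal H_\eps)b,
\]
and the functions $(H+1)b$ are dense in $L^2$. Hence left multiplication by $\hat A(\hat H+1)^{-1}$ converges strongly to multiplication by $A(H+1)^{-1}$. The case $A=1$ shows that $\varphi(\mathcal H_\eps)\to\varphi(H)$ strongly for every bounded continuous function $\varphi$ on $[0,\infty)$.

Let $g_\eps$ be the symbol of $e^{-\hat H/4}$. The Golden--Thompson inequality \cite[Ch.~8]{Simon} gives
\[
\|g_\eps\|^2=(2\pi\eps)^N\Tr e^{-\hat H/2}\le\int\Tr e^{-H/2}\dd z=\|e^{-H/4}\|^2 .
\]
For $b\in C_c^\infty$, choose a real scalar $\chi\in C_c^\infty$ equal to one on the support of $b$. Then $b\#\chi\to b$ in $L^2$, and cyclicity of the trace gives
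\[
\langle g_\eps,b\#\chi\rangle=\langle\chi,e^{-\mathcal H_\eps/4}b\rangle\longrightarrow\langle e^{-H/4},b\rangle .
\]
So $g_\eps\to e^{-H/4}$ weakly, and by the norm bound also strongly. The factorization
\[
\hat Ae^{-\hat H/2}=\big[\hat A(\hat H+1)^{-1}\big]\big[(\hat H+1)e^{-\hat H/4}\big]e^{-\hat H/4}
\]
now shows that
\begin{equation}\label{gibbs}
\text{the symbol of }\hat Ae^{-\hat H/2}\text{ converges to }Ae^{-H/2}\text{ in }L^2 .
\end{equation}

\emph{Step 3. Derivatives of the projections.}
We claim that for each projection $P$ of Section~\ref{sec:surfaces} there are smooth matrices $X=(X_1,\dots,X_N)$ on $\Omega$ with
\begin{equation}\label{comm}
\nabla P=[V,X].
\end{equation}
Let $W$ be a block $V_s$ or the matrix $h$, with distinct eigenvalues $\mu_l$ and spectral projections $\pi_l$. Kato's generator $\Theta=\sum_l(\nabla\pi_l)\pi_l$, see \cite{Kato}, satisfies $\nabla\pi_l=[\Theta,\pi_l]$ and $\pi_l\Theta\pi_l=0$. Hence $\Theta=[W,Y]$ with
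\[
Y=\sum_{k\ne l}\frac{\pi_k\Theta\pi_l}{\mu_k-\mu_l}.
\]
For type I this gives $\nabla P=[[V,Y],P]$. For type II, $P$ is a polynomial in the operators $\dG(\pi_l)$ and $\dG$ preserves commutators, so $\nabla P=[[V,\dG(Y)],P]$. Since $[V,P]=0$, Jacobi's identity yields \eqref{comm} with $X=[Y,P]$ or $X=[\dG(Y),P]$.

\emph{Step 4. The dynamics.}
Let $U^\eps_t$ be the unitary group on symbols that corresponds to $\hat b\mapsto e^{\iu t\hat H/\eps}\hat be^{-\iu t\hat H/\eps}$. By the Moyal expansion, its generator acts on $b\in C^\infty_c$ as
\begin{align*}
\mathcal L_\eps b&=\frac\iu\eps[V,b]+\mathcal L_1b+O(\eps)\quad\text{in }L^2,\\
\mathcal L_1b&:=p\cdot\nabla_xb-\tfrac12\big(\nabla V\cdot\nabla_pb+\nabla_pb\cdot\nabla V\big).
\end{align*}

Fix $P$ and $t\ge0$, and let $\lambda=\lambda_j$ be the surface of $P$. Let $a$ be a smooth scalar function with compact support in the open set of points whose paths exist on $[-t,0]$. By Step~1 such functions are dense in $L^2(\R^{2N})$. For $0\le s\le t$, the function $a_s=a\circ\Phi^j_s$ is smooth and has compact support in $\Omega\times\R^N$. From \eqref{HF}, its adjoint and \eqref{comm} we obtain
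\begin{align*}
\mathcal L_1(a_sP)&=(\partial_sa_s)P+[V,Z_s],\\
Z_s&:=a_s\,p\cdot X-\tfrac12\nabla_pa_s\cdot\big((\lambda-V)X+X(\lambda-V)\big).
\end{align*}
Consequently $b_s=a_sP+\iu\eps Z_s$ satisfies $\mathcal L_\eps b_s-\partial_sb_s=O(\eps)$ in $L^2$, uniformly for $s\in[0,t]$. Duhamel's principle gives
\begin{equation}\label{egorov}
U^\eps_t(aP)\longrightarrow(a\circ\Phi^j_t)P\quad\text{in }L^2 .
\end{equation}
By unitarity, \eqref{egorov} extends to every scalar $a\in L^2(\R^{2N})$.

\emph{Step 5. Evaluation of the trace.}
The operator $\hat A_te^{-\hat H/2}$ is obtained by applying $U^\eps_t$ to $\hat Ae^{-\hat H/2}$. The limit symbol in \eqref{gibbs} is $\sum_PAe^{-H_j/2}P$, where $j$ is any index belonging to $P$. The projections are mutually orthogonal, so \eqref{isometry}, \eqref{gibbs} and \eqref{egorov} give
\[
\lim_{M\to\infty}N\cC_M(t)
=\frac{\sum_j\int(A\circ\Phi^j_t)\cdot B\,e^{-H_j}\dd z}{\sum_j\int e^{-H_j}\dd z}=N\cC_{\rm ad}(t).\qedhere
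\]
\end{proof}

\appendix

\section{Which systems satisfy the assumptions?}\label{app:examples}
This appendix proves Corollary~\ref{cor}. We use that a semialgebraic set is a finite union of smooth manifolds. In particular, a semialgebraic subset of $\R^N$ of dimension at most $N-2$ has zero $(N-1)$-dimensional measure.

\subsection{The Holstein model}
After adding a multiple of $N$ to $V$, condition \eqref{A1} holds with $Q=|x|^2/4$. We have $(v\cdot\nabla)^2V=|v|^2$ and $\Tr((v\cdot\nabla h)^2)=g^2|v|^2$, which gives \eqref{A2} and \eqref{A4}.

It remains to prove the non-crossing rule. Let
\[
\mathcal Y=\{y\in\R^N:\dim\ker(h^0+\diag y)\ge2\}.
\]
The matrix $h(x)$ has a multiple eigenvalue exactly when $gx\in\mathcal Y+\R(1,\dots,1)$, and this is a closed condition. It is therefore enough to show that $\dim\mathcal Y\le N-3$.

Suppose first that the kernel contains a real vector $u$ whose support $S$ is a nonempty proper subset of the vertices. Then $y_i=-(h^0u)_i/u_i$ for $i\in S$. Since the graph is connected, some vertex $k\notin S$ is adjacent to $S$, and $(h^0u)_k=0$ is a nontrivial linear condition on $u$. As $u$ matters only up to a scalar factor, $(y_i)_{i\in S}$ lies in a set of dimension at most $|S|-2$. The points $y$ at which the kernel contains two nonzero real vectors with disjoint supports thus form a set of dimension at most $N-4$.

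Divide the rest of $\mathcal Y$ into finitely many manifolds on which the kernel has constant dimension. At a point of such a manifold, take linearly independent real kernel vectors $u$ and $u'$. Differentiation of the equation for the kernel shows that every tangent vector is orthogonal to
\[
(u_i^2)_i,\qquad(u_iu_i')_i,\qquad((u_i')^2)_i .
\]
If these three vectors were linearly dependent, a nonzero quadratic form would vanish at all the points $(u_i,u_i')\in\R^2$. These points would then lie on two lines through the origin, and a change of basis would produce kernel vectors with disjoint supports. That case was removed, so the manifold has codimension at least three. This proves Corollary~\ref{cor}(a).

\subsection{Interacting two-level molecules}
Conditions \eqref{A1} and \eqref{A2} are immediate after adding a multiple of $N$ to $V$.

For \eqref{A3} we use the clustering theorem of Kliesch, Gogolin, Kastoryano, Riera and Eisert \cite[Theorem~2]{KGKRE}. For nearest neighbour Hamiltonians on boxes in $\mathbb Z^D$ with terms of norm at most $J$, it gives a number $\beta_*(D,J)>0$ with the following property. For $\beta<\beta_*$, the Gibbs state $\rho$ and operators $X_i$, $X_k$ acting on the sites $i$, $k$ satisfy
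\[
|\Tr(\rho X_iX_k)-\Tr(\rho X_i)\Tr(\rho X_k)|\le c\,\|X_i\|\,\|X_k\|\,e^{-|i-k|/\xi},
\]
where $c$ and $\xi$ depend only on $D$, $J$ and $\beta$. Summing over $i$ and $k$ bounds the variance of $\sum_iv_i\varphi'(x_i)_i$ by a constant times $|v|^2$. Then \eqref{hess} gives \eqref{A3}.

For the non-crossing rule we need a version of the von Neumann--Wigner theorem in which only local couplings are varied. We number the sites along a nearest neighbour path that visits each site of the box once.

\begin{lemma}\label{lem:vnw}
Let $\mathcal V$ be a real vector space of Hermitian operators on $(\C^2)^{\otimes N}$ that contains all Hermitian operators acting on two consecutive sites. The elements of $\mathcal V$ with a multiple eigenvalue form a real algebraic set of codimension at least two.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the complex algebraic cone of all elements of $\mathcal V+\iu\mathcal V$ whose kernel has dimension at least two. We show that $\mathcal Y$ has complex codimension at least three. Its Hermitian part then has real codimension at least three in $\mathcal V$, and adding multiples of the identity proves the lemma. Suppose instead that an irreducible component $\mathcal Y_0$ has codimension at most two.

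\emph{Step 1. Reduction to two states.}
Let $\mathcal D\subset\mathcal V+\iu\mathcal V$ be the space of diagonal matrices with the entries
\[
D_u=b_0+\sum_ib_iu_i,\qquad u\in\{0,1\}^N,\qquad b_0,\dots,b_N\in\C .
\]
Three distinct vertices of the cube are affinely independent, so any three of the linear forms $D_u$ are linearly independent. The set $\mathcal Y\cap\mathcal D$ is the union of the subspaces $\{D_u=D_v=0\}$ with $u\ne v$, each of codimension two in $\mathcal D$.

The cone $\mathcal Y_0$ contains $0$. By the affine dimension theorem \cite[Proposition~I.7.1]{Hart}, every component of $\mathcal Y_0\cap\mathcal D$ has codimension at most two in $\mathcal D$. Hence $\mathcal Y_0$ contains one of the subspaces $\{D_u=D_v=0\}$. Choose a point $D^0$ in it at which all other diagonal entries are nonzero.

Near $D^0$, the set $\mathcal Y$ is defined by $S=0$, where $S$ is the $2\times2$ Schur complement on the span of $|u\rangle$ and $|v\rangle$. The equations $S_{uu}=S_{vv}=0$ define a complex manifold $\mathcal M$ of codimension two, because $S_{uu}=D_u$ and $S_{vv}=D_v$ on $\mathcal D$. Near $D^0$ we have $\mathcal Y_0\subset\mathcal M$. Comparing dimensions, we conclude that $S_{uv}$ vanishes identically on $\mathcal M$ near $D^0$.

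\emph{Step 2. A nonvanishing coupling.}
Let $i\le k$ be the first and the last site at which $u$ and $v$ differ, and write $\bar v_l=1-v_l$. Put $T=T_{i-1}+\dots+T_{k-1}$, where $T_{i-1}=|\bar v_i\rangle\langle v_i|$ acts on site $i$ and
\[
T_l=|u_l\rangle\langle\bar v_l|\otimes|\bar v_{l+1}\rangle\langle v_{l+1}|\qquad(i\le l<k)
\]
acts on the sites $l$ and $l+1$.

Starting from $v$, site $l+1$ can first change its value only through $T_l$. For $l\ge i$ this requires that site $l$ has already changed. The shortest product of these operators that maps $v$ to $u$ is therefore unique. It is $T_{k-1}\cdots T_{i-1}$, it has $k-i+1$ factors, and its intermediate states differ from $u$ and $v$.

By the implicit function theorem there is an analytic curve $D(s)\in\mathcal D$ with $D(0)=D^0$ and $D(s)+sT\in\mathcal M$. Let $G(s)$ be the inverse of $D(s)$ on the orthogonal complement of $|u\rangle$ and $|v\rangle$, extended by zero. Along the curve,
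\[
S_{uv}=\sum_{n\ge1}(-1)^{n-1}s^n\langle u|T(G(s)T)^{n-1}|v\rangle .
\]
The terms with $n<k-i+1$ vanish. The coefficient of $s^{k-i+1}$ is, up to sign, a single product of inverses of nonzero entries of $D^0$. Thus $S_{uv}$ does not vanish identically on $\mathcal M$, which contradicts Step~1.
\end{proof}

Let $\mathcal V$ be the span of the Hermitian nearest neighbour operators, and write $V=V^0(x)+W$ with $W=\sum W_{ik}\in\mathcal V$. The map $(x,W)\mapsto V^0(x)+W$ is a submersion onto $\mathcal V$. By the parametric transversality theorem, for almost every $W$ the map $x\mapsto V^0(x)+W$ is transversal to each of the finitely many manifolds that make up the set in Lemma~\ref{lem:vnw}. The points $x$ at which $V(x)$ has a multiple eigenvalue then form a closed set which is a finite union of manifolds of codimension at least two. The linear map $(W_{ik})\mapsto W$ is onto, so the exceptional families $(W_{ik})$ have measure zero. This proves Corollary~\ref{cor}(b).

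\section{Can the estimates be improved?}\label{app:sharp}
This appendix proves Proposition~\ref{prop:sharp}. We start from the model with one coordinate $y$ and the two surfaces $y^2/2$ and $y^2/2+\sin^2y$. Let $\Delta(t)$ be its value of $\cC_{\rm ad}(t)-\cC_F(t)$ for $A=B=p$.

Both dynamics are stationary, so in each of them $\E[p_tp_0]=1-\frac12\E(p_t-p_0)^2$. Together with \eqref{fdef} this gives
\[
\Delta(t)=-\frac{t^2}2\big(\E|\lambda_j'|^2-\E|F'|^2\big)+o(t^2)=-\frac{t^2}2\,\E|f_j|^2+o(t^2).
\]
Since $\E|f_j|^2>0$, we can fix $t_*>0$ with $\Delta(t_*)\ne0$.

For $k\le N$ and positive integers $n_1,\dots,n_k$, consider
\begin{equation}\label{example}
V(x)=\tfrac12|x|^2+\sum_{i=1}^k\big(\log n_i+\sin^2x_i\big)\Pi_i\qquad\text{on }\bigotimes_{i=1}^k\C^{1+n_i},
\end{equation}
where $\Pi_i$ is a fixed projection of rank $n_i$ in the $i$th factor. The multiplicity $n_i$ exactly compensates the energy $\log n_i$, so that
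\[
F(x)=\tfrac12|x|^2-\sum_{i=1}^k\log\big(1+e^{-\sin^2x_i}\big).
\]
Assumption~\ref{ass} holds with an absolute constant $K$ whenever $\sum_i\log n_i\le N$. In both cases below, the surfaces are indexed by the eigenvalues of $\Pi_1,\dots,\Pi_k$. The two classical dynamics then consist of $k$ independent copies of the one-dimensional model and $N-k$ harmonic oscillators. By Lemma~\ref{lem:limit},
\begin{equation}\label{exact}
\lim_{M\to\infty}\big(\cC_M(t_*)-\cC_F(t_*)\big)=\frac kN\,\Delta(t_*).
\end{equation}

\emph{Proof of} (i). Take $k=\lfloor\log_4N\rfloor$ and $n_i=2^{4^i}$. Then $\sum_i\log n_i\le N$ and $\log n_l>\sum_{i<l}(\log n_i+1)$. The $2^k$ distinct eigenvalues of \eqref{example} therefore never meet, and $V$ is of type I with $r=1$. Now \eqref{exact} gives (i).

\emph{Proof of} (ii). Take all $n_i=1$. Then $V$ is diagonal, so it is of type I with $r=2^k$ blocks of dimension one, and \eqref{exact} gives (ii).

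\emph{Proof of} (iii). Take $k=N$ and all $n_i=1$. The quantum system is a product, so $\cC_M$ and $\cC_F$ equal those of the one-dimensional model. There is thus an $M_*$, independent of $N$, such that $|\cC_M(t_*)-\cC_F(t_*)|\ge|\Delta(t_*)|/2$ for $M\ge M_*$.

Fix such an $M$ and replace $V$ by $V+1+W$, where $W$ is a constant Hermitian matrix. By Lemma~\ref{lem:vnw} and transversality, the new potential is of type I with $r=1$ for almost every $W$. As $W\to0$, the first and second derivatives of the free energy converge uniformly, because $V-|x|^2/2$ is periodic. Hence Assumption~\ref{ass} persists for small $W$, with an absolute constant, and $\cC_F(t_*)$ converges. The quantum correlation $\cC_M(t_*)$ converges as well, since $W$ is a bounded perturbation of $\hat H$. A sufficiently small generic $W$ proves (iii).

\begin{remark}\label{rem:eth}
The last example also shows that Theorem~\ref{thm:int} is not a consequence of eigenstate thermalization. For $W=0$ the eigenvalues are simple at almost every $x$, and $\E|f_j|^2$ is a positive constant times $N$. By dominated convergence it remains of order $N$ for small $W$. The force in a typical eigenstate then differs from the thermal force by an amount of order one per nucleus. Nevertheless Theorem~\ref{thm:int} applies for generic $W$, and as $M\to\infty$ the correlations agree with those of the free energy dynamics up to $O(N^{-1}\log N)$.
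\end{remark}

\end{document}
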